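\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{question}[definition]{Question}
\newtheorem{fact}{Fact}

\newcommand\Cl{\mathrm{Cl}}
\newcommand\Mar{\mathfrak{M}}
\newcommand\Zar{\mathfrak{Z}}
\newcommand\MZ{\mathcal{MZ}}
\newcommand\N{\mathbb{N}}
\newcommand\RM{\mathrm{RM}}
\newcommand\Sym{\mathrm{Sym}}
\newcommand\restr{{\upharpoonright}}

\title{Unconditionally closed sets are algebraic in linear groups and in subgroups of $\omega$-stable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a purely algebraic reflection criterion which guarantees that the unconditionally closed subsets of a group are algebraic. It solves Markov's problem positively for all linear groups and, more generally, for all subgroups of $\omega$-stable groups. It also applies to free groups of varieties, to free products of countable groups, to groups with center of countable index, and to arbitrary direct sums of groups of all these kinds. This extends theorems of Dikranjan and Shakhmatov, of Sipacheva, and of Shakhmatov and Ya\~nez. Three examples mark the limits of the result and answer questions of Dikranjan and Shakhmatov. In particular, Markov's problem has a negative solution for a nilpotent subgroup of a direct sum of countable groups, and the positive solution is not preserved by products of two groups.
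\end{abstract}

Let $G$ be a group with identity $e$, and let $G[x]=G*\langle x\rangle$. Substituting $g\in G$ for $x$ in a word $w\in G[x]$ gives an element $w(g)$ of $G$. We put $E_w=\{g\in G:w(g)=e\}$, and we write $\deg w$ for the sum of the exponents of $x$ in $w$. In the terminology of Markov \cite{M}:
\begin{itemize}
\item[(a)] the sets $E_w$ are {\em elementary algebraic};
\item[(b)] intersections of finite unions of these sets are {\em algebraic};
\item[(c)] sets that are closed in all Hausdorff group topologies on $G$ are {\em unconditionally closed}.
\end{itemize}
The sets in (b) are the closed sets of the {\em Zariski topology} $\Zar_G$, and those in (c) are the closed sets of the {\em Markov topology} $\Mar_G$. Both topologies are invariant under translations, and $\Zar_G\subseteq\Mar_G$. Markov's problem asks when they are equal. Following \cite{DS}, we write $\MZ$ for the class of groups with $\Zar_G=\Mar_G$. Throughout, ``countable'' includes ``finite''.

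\begin{fact}\label{known}
The following groups belong to $\MZ$:
\begin{itemize}
\item[(i)] countable groups {\rm (Markov \cite{M})};
\item[(ii)] groups $N\times\bigoplus_{i\in I}G_i$ with $N$ Abelian and all $G_i$ countable {\rm (Dikranjan and Shakhmatov \cite{DS}; see also Sipacheva \cite{S2})};
\item[(iii)] groups whose center has countable index {\rm (Sipacheva \cite{S3})};
\item[(iv)] free groups {\rm (Shakhmatov and Ya\~nez \cite{SY})}.
\end{itemize}
\end{fact}

Symmetric groups belong to $\MZ$ for a different reason.

\begin{fact}\label{sym}
{\rm (Banakh, Guran and Protasov \cite{BGP})} For an infinite set $\Omega$, the Zariski and Markov topologies of $\Sym(\Omega)$ are both equal to the topology of pointwise convergence.
\end{fact}

Groups outside $\MZ$ were constructed by Hesse \cite{H}, by Sipacheva \cite{S1} under CH, and by Po\'or and Rinot \cite{PR}. Their groups admit no non-discrete Hausdorff group topology at all.

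The proofs of items (ii)--(iv) of Fact \ref{known} find a topology on a countable subgroup and then extend it to the whole group. The extension step relies on a special feature of the subgroup, which is either super-normal or a free factor. We avoid this step. Instead, we construct a metric directly on the whole group, using a filtration over which equations have only finitely many traces on a given countable set. The main result, Theorem \ref{main}, contains all of Fact \ref{known}. To our knowledge it is new already for linear groups, and also for groups with an Abelian subgroup of finite index.

Statements of \cite{DS} are cited by their numbers in the first arXiv version.

\section{Filtrations and convergent sequences}

For $X\subseteq G$ and $k\in\N$, let $W_k(X)$ be the set of all products in $G[x]$ of at most $k$ elements of $X\cup X^{-1}\cup\{x,x^{-1}\}$. The {\em trace} of a word $w$ on a set $S\subseteq G$ is $S\cap E_w$.

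\begin{definition}{\rm
A {\em filtration} of $G$ is a sequence of subsets $X_1\subseteq X_2\subseteq\cdots$ with union $G$.
\begin{itemize}
\item[(i)] The filtration is {\em finite over} $S\subseteq G$ if, for all $k$ and $n$, the words in $W_k(X_n)$ have only finitely many traces on $S$.
\item[(ii)] $G$ is {\em well filtered} if for every countable $S\subseteq G$ it has a filtration that is finite over $S$.
\end{itemize}}
\end{definition}

A filtration that is finite over $S$ is finite over every subset of $S$. Intersecting the sets $X_n$ with a subgroup, we obtain:

\begin{lemma}\label{hereditary}
Subgroups of well filtered groups are well filtered.
\end{lemma}

The next proof adapts the seminorm construction of Markov \cite{M} for countable groups (compare \cite{S3}). The difference is that the sets $X_n$ may be uncountable.

\begin{theorem}\label{metric}
Let $A\subseteq G$, and suppose that $G$ has a filtration which is finite over $A$. For every $p\in\Cl_{\Zar_G}A$ there is a metrizable group topology on $G$ in which a sequence of elements of $A$ converges to $p$.
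\end{theorem}

\begin{proof}
Let $(X_n)$ be the filtration. We have $p^{-1}A\cap E_w=p^{-1}(A\cap E_{w'})$, where $w'=w(p^{-1}x)$. Hence $(X_n)$ is finite over $p^{-1}A$, and we may assume that $p=e$.

Let $\ell(g)$ be the least sum $n_1+\dots+n_r$ over all factorizations $g=g_1\cdots g_r$ with $g_j\in X_{n_j}\cup X_{n_j}^{-1}$; thus $\ell(e)=0$. Then $\ell(gh)\le\ell(g)+\ell(h)$. If $\ell(g)\le n$, then $g$ is a product of at most $\ell(g)$ elements of $X_n\cup X_n^{-1}$.

We choose $a_1,a_2,\ldots\in A$ recursively. At step $n$, fix $m_n\ge n$ with $a_1,\dots,a_{n-1}\in X_{m_n}$. The words $w\in W_{3n}(X_{m_n})$ satisfying $w(e)\ne e$ have finitely many traces on $A$. Choose finitely many such words $w_1,\dots,w_q$ which realize all these traces. The algebraic set $E_{w_1}\cup\dots\cup E_{w_q}$ does not contain $e$, so it does not contain $A$. Pick $a_n\in A$ outside it. Then
\begin{equation}\label{generic}
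w\in W_{3n}(X_{m_n})\ \text{ and }\ w(a_n)=e\quad\text{imply}\quad w(e)=e.
\end{equation}

Define the {\em cost} of a representation
\begin{equation}\label{rep}
g=\prod_{j=1}^r g_j\,a_{n_j}^{\varepsilon_j}\,g_j^{-1}\qquad(r\ge0,\ g_j\in G,\ \varepsilon_j=\pm1)
\end{equation}
to be $\sum_j(1+\ell(g_j))/n_j$. Let $\nu(g)$ be the infimum of the costs of all representations of $g$, with $\nu(g)=\infty$ if there are none. Then $\nu(e)=0$ and
\begin{equation}\label{norm}
\begin{gathered}
\nu(g^{-1})=\nu(g),\qquad \nu(gh)\le\nu(g)+\nu(h),\\
\nu(hgh^{-1})\le(1+\ell(h))\,\nu(g).
\end{gathered}
\end{equation}
The last inequality holds because $1+\ell(hg_j)\le(1+\ell(h))(1+\ell(g_j))$.

We claim that $\nu(g)\ge1/\ell(g)$ for $g\ne e$. Otherwise, take a representation (\ref{rep}) of cost less than $1/\ell(g)$ with $r$ as small as possible. Then $r\ge1$. With $n=\max_j n_j$ we have
$$
1\le\sum_j(1+\ell(g_j))<n/\ell(g).
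$$
So both $\ell(g)$ and $\sum_j(1+\ell(g_j))$ are less than $n$. Put $t_j=x$ if $n_j=n$, and $t_j=a_{n_j}$ otherwise. The word
$$
w=g^{-1}\prod_{j=1}^r g_j\,t_j^{\varepsilon_j}\,g_j^{-1}
$$
lies in $W_{3n}(X_{m_n})$, and $w(a_n)=e$. By (\ref{generic}), $w(e)=e$. In other words, the factors with $n_j=n$ can be deleted from (\ref{rep}). This lowers both $r$ and the cost, a contradiction.

By the claim and (\ref{norm}), $\min\{1,\nu(g^{-1}h)\}$ is a left invariant metric on $G$ which induces a group topology. Since $\nu(a_n)\le1/n$, the sequence $(a_n)$ converges to $e$.
\end{proof}

An unconditionally closed set containing $A$ is closed in the topology just constructed, and so contains $p$. This gives:

\begin{corollary}\label{countable:sets}
If $A$ is a countable subset of a well filtered group $G$, then $\Cl_{\Mar_G}A=\Cl_{\Zar_G}A$.
\end{corollary}

\section{A reflection principle and tame groups}

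A family of countable subsets of $G$ is a {\em club} if it is closed under unions of increasing sequences and every countable subset of $G$ lies in one of its members. The intersection of two clubs is a club. A subgroup $H$ is {\em Zariski embedded} in $G$ if $\Zar_G$ induces $\Zar_H$ on $H$; equivalently, the trace on $H$ of every $w\in G[x]$ is $\Zar_H$-closed. It is {\em Markov embedded} if $\Mar_G$ induces $\Mar_H$. These two notions come from \cite{DS}, as does the following result.

\begin{fact}\label{reflection}
{\rm \cite[Theorem 3.6]{DS}} For every $A\subseteq G$, the countable subgroups $H$ satisfying $\Cl_{\Zar_H}(H\cap A)=H\cap\Cl_{\Zar_G}A$ include a club.
\end{fact}

By \cite[Corollary 4.3]{DS}, a group with a club of Markov embedded subgroups belongs to $\MZ$. The hypotheses of our criterion, in contrast, make no reference to group topologies.

\begin{theorem}\label{criterion}
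Let $G$ be a well filtered group which has a club of Zariski embedded subgroups. Whenever $A\subseteq G$ and $p\in\Cl_{\Zar_G}A$, a sequence of elements of $A$ converges to $p$ in some metrizable group topology on $G$. In particular, $G\in\MZ$.
\end{theorem}

\begin{proof}
By Fact \ref{reflection}, there is a countable Zariski embedded subgroup $H\ni p$ with $p\in\Cl_{\Zar_H}(H\cap A)$. Hence $p\in\Cl_{\Zar_G}(H\cap A)$, and Theorem \ref{metric} applies to the countable set $H\cap A$. If $A$ is unconditionally closed, it follows that $p\in A$; thus $A$ is algebraic.
\end{proof}

To handle direct sums we need a Zariski embedding that keeps track of degrees.

\begin{definition}{\rm
\begin{itemize}
\item[(i)] A subgroup $H$ is {\em firmly embedded} in $G$ if the following holds for every $w\in G[x]$ and every $Y\subseteq H\setminus E_w$ with $|Y|\le1$. There is a finite, possibly empty, set $\Phi\subseteq H[x]$ of words of degree $\deg w$ such that $\bigcup_{u\in\Phi}E_u$ contains $H\cap E_w$ and is disjoint from $Y$.
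\item[(ii)] $G$ is {\em tame} if it is well filtered and has a club of firmly embedded subgroups.
\end{itemize}}
\end{definition}

Firmly embedded subgroups are clearly Zariski embedded, so Theorem \ref{criterion} applies to all tame groups. The trivial subgroup is always firmly embedded: take $\Phi=\{x^{\deg w}\}$ if $e\in E_w$, and $\Phi=\emptyset$ otherwise.

\section{Subgroups of $\omega$-stable groups}

We use the following standard properties of an $\omega$-stable structure $\Gamma$ in a countable language; see \cite{Marker}.
\begin{itemize}
\item[(S1)] There are no formula $\varphi$ and tuples $\bar y_i,\bar h_k$ ($i,k\in\N$) such that $\varphi(\bar y_i,\bar h_k)$ holds exactly when $i<k$.
\item[(S2)] Every consistent formula $\theta(t)$ with parameters has an ordinal Morley rank $\RM(\theta)$ and a positive integer Morley degree. Inconsistent formulas have rank $-1$. Moving the parameters by a partial elementary map preserves the rank.
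\item[(S3)] The formulas $\theta\wedge\psi$ and $\theta\wedge\neg\psi$ have rank at most $\RM(\theta)$. If both have rank $\RM(\theta)$, their degrees add up to the degree of $\theta$. If only one of them does, it has the same degree as $\theta$.
\item[(S4)] Every group interpretable in $\Gamma$ with parameters is $\omega$-stable.
\end{itemize}
Algebraically closed fields are $\omega$-stable \cite{Marker}, and so are divisible Abelian groups \cite{Mac}.

The next lemma is a form of the representation theorem of Cohen and Shelah \cite{CS}; see \cite{HKS} for its use in colouring problems. We prove the version that we need.

\begin{lemma}\label{types}
Let $S$ be a countable subset of an $\omega$-stable group $\Gamma$. There is a filtration $(X_n)$ of $\Gamma$ such that, for all $m$ and $n$, the $m$-tuples from $X_n$ realize only finitely many types over $S$.
\end{lemma}

\begin{proof}
Well-order $\Gamma\setminus S$, and put $B_b=S\cup\{c:c<b\}$ for $b\in\Gamma\setminus S$. Among the formulas over $B_b$ satisfied by $b$, choose a formula $\theta_b(t)$ whose pair (rank, degree) is lexicographically least. For every formula $\psi(t)$ over $B_b$,
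\begin{equation}\label{rank}
\Gamma\models\psi(b)\quad\Longleftrightarrow\quad\RM(\theta_b\wedge\neg\psi)<\RM(\theta_b).
\end{equation}
Indeed, whichever of $\theta_b\wedge\psi$ and $\theta_b\wedge\neg\psi$ is satisfied by $b$ has the same rank and degree as $\theta_b$, by minimality. By (S3), the other one has smaller rank.

Write $\theta_b(t)=\eta_b(t,\bar f_b)$, where $\eta_b$ is a formula over $S$ and $\bar f_b$ is a finite tuple of elements of $\Gamma\setminus S$ smaller than $b$. Call a finite set $C\subseteq\Gamma\setminus S$ {\em complete} if it contains the entries of $\bar f_c$ for all $c\in C$. Finite unions of complete sets are complete. So, by transfinite induction, every $b$ belongs to a complete set $C_b$. The {\em diagram} of a complete set $C=\{c_1<\dots<c_r\}$ lists, for each $j\le r$, the formula $\eta_{c_j}$ and the positions in $C$ of the entries of $\bar f_{c_j}$.

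Suppose that $C$ and $C'=\{c'_1<\dots<c'_r\}$ have the same diagram. We claim that the map which fixes $S$ pointwise and sends each $c_j$ to $c'_j$ is elementary. Assume that its restriction to $S\cup\{c_1,\dots,c_{j-1}\}$ is elementary. This restriction carries $\theta_{c_j}$ to $\theta_{c'_j}$. Let it carry a formula $\psi(t)$ to $\psi'(t)$. Then $\psi$ is over $B_{c_j}$ and $\psi'$ is over $B_{c'_j}$. By (S2) and (\ref{rank}), $\psi(c_j)$ holds if and only if $\psi'(c'_j)$ does. The claim follows by induction on $j$.

Write $S$ as an increasing union of finite sets $S_n$. Write the countable set of formulas over $S$ as an increasing union of finite sets $\Theta_n$. Define
$$
X_n=S_n\cup\{b\in\Gamma\setminus S:\ |C_b|\le n\text{ and }\eta_c\in\Theta_n\text{ for all }c\in C_b\}.
$$
This is a filtration. Given $g_1,\dots,g_m\in X_n$, let $C$ be the union of the sets $C_{g_j}$ with $g_j\notin S$. Then $C$ is complete, $|C|\le mn$, and its diagram involves only formulas from $\Theta_n$. There are finitely many such diagrams. By the claim, the type of $(g_1,\dots,g_m)$ over $S$ is determined by the diagram of $C$ and the positions of the $g_j$ in $S_n\cup C$.
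\end{proof}

\begin{theorem}\label{stable}
Every subgroup $G$ of an $\omega$-stable group $\Gamma$ is tame.
\end{theorem}

\begin{proof}
Let $S\subseteq\Gamma$ be countable, and take $(X_n)$ from Lemma \ref{types}. Each $w\in W_k(X_n)$ has the form $v(x,\bar g)$, where $v$ is one of finitely many group words and $\bar g$ is a tuple of at most $k$ elements of $X_n$. The trace of $w$ on $S$ depends only on $v$ and on the type of $\bar g$ over $S$. Hence $\Gamma$ is well filtered, and so is $G$ by Lemma \ref{hereditary}.

The countable elementary subgroups $H$ of $G$ form a club. We show that they are firmly embedded, by the usual argument for definability of types. Let $w=v(x,\bar g)$, and let $Y\subseteq H\setminus E_w$ with $|Y|\le1$. Suppose that no set $\Phi$ is as required. We construct tuples $\bar h_k$ from $H$ and elements $y_k\in H\cap E_w$ recursively.

Given $y_0,\dots,y_{k-1}$, choose $\bar h_k$ in $H$ with $v(y_i,\bar h_k)=e$ for $i<k$ and $v(y,\bar h_k)\ne e$ for $y\in Y$. This is possible because $\bar g$ satisfies these conditions and $H$ is elementary in $G$. The words $v(x,\bar h_l)$, $l\le k$, have degree $\deg w$, and their solution sets miss $Y$. By our assumption these sets do not cover $H\cap E_w$. Choose $y_k\in H\cap E_w$ outside all of them.

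Now $v(y_i,\bar h_k)=e$ exactly when $i<k$. As these equalities also hold in $\Gamma$, this contradicts (S1).
\end{proof}

\begin{corollary}\label{linear}
The following groups embed in $\omega$-stable groups, and so are tame:
\begin{itemize}
\item[(i)] subgroups of $\mathrm{GL}_n(K)$, for any $n$ and any field $K$;
\item[(ii)] groups with an Abelian subgroup of finite index.
\end{itemize}
\end{corollary}

\begin{proof}
(i) We may take $K$ algebraically closed. Then $\mathrm{GL}_n(K)$ is $\omega$-stable by (S4).

(ii) Such a group $G$ has a normal Abelian subgroup $N$ with $F=G/N$ finite. Embed $N$ in an infinite divisible Abelian group $D$. By the Kaloujnine--Krasner theorem, $G$ embeds in $N\wr F\le D\wr F$. The last group is interpretable in $D$, so (S4) applies.
\end{proof}

\section{Three more classes of tame groups}

The club in the next proof is the one used in \cite[Corollary 3]{S3}.

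\begin{proposition}\label{center}
If the center $Z$ of $G$ has countable index, then $G$ is tame.
\end{proposition}

\begin{proof}
The countable subgroups $H$ with $HZ=G$ form a club. Fix such an $H$. For $w\in G[x]$, collecting the central parts of the coefficients gives $u\in H[x]$ and $z\in Z$ such that $\deg u=\deg w$ and $w(g)=u(g)z$ for all $g\in G$. If $z\notin H$, the trace of $w$ on $H$ is empty. Otherwise it equals the trace of $uz\in H[x]$. Thus $H$ is firmly embedded.

By Corollary \ref{linear}(ii), $Z$ has a filtration $(Y_n)$ which is finite over $H\cap Z$. Let $(F_n)$ be a filtration of $H$ by finite sets, and put $X_n=F_nY_n$. For $w\in W_k(X_n)$, we can take $u$ in the finite set $W_k(F_n)$, and we can take $z$ to be a product of at most $k$ elements of $Y_n\cup Y_n^{-1}$. Only finitely many such $z$ lie in $H$, because for each of them $\{z\}$ is the trace on $H\cap Z$ of $x^{-1}z\in W_{k+1}(Y_n)$. So $(X_n)$ is finite over $H$.
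\end{proof}

In particular, countable groups are tame. The retractions in the next proof were used for absolutely free groups in \cite[Section 3]{SY}.

\begin{proposition}\label{variety}
Every free group $G$ of a variety of groups is tame.
\end{proposition}

\begin{proof}
We may assume that a free basis $B$ of $G$ is uncountable. The subgroups $H=\langle B_0\rangle$, with $B_0=\{b_1,b_2,\dots\}\subseteq B$ countably infinite, form a club. Fix one of them.

Given $w$ and $Y$, choose a finite set $B_1\subseteq B$ such that $\langle B_1\rangle$ contains $Y$ and the coefficients of $w$. Choose a map $B\to B_0$ which fixes $B_0$ pointwise and is injective on $B_1$. It extends to a retraction $\rho:G\to H$. This retraction is injective on $\langle B_1\rangle$, since some endomorphism of $G$ undoes it on $B_1$. Applying $\rho$ to the coefficients of $w$ gives $u\in H[x]$ with $u(y)=\rho(w(y))$ for all $y\in H$. Then $\Phi=\{u\}$ is as required, so $H$ is firmly embedded.

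Let $X_n$ consist of the products of at most $n$ elements of $\{b_1,\dots,b_n\}\cup(B\setminus B_0)$ and their inverses. Permutations of $B\setminus B_0$ induce automorphisms of $G$ which fix $H$ pointwise, and so preserve traces on $H$. They have finitely many orbits on each $W_k(X_n)$. Hence $(X_n)$ is finite over $H$.
\end{proof}

\begin{proposition}\label{free:product}
Every free product $G$ of countable groups is tame.
\end{proposition}

\begin{proof}
We may assume that there are uncountably many factors, all non-trivial. The subgroups generated by countably infinite families of factors form a club. Let $H$ be one of them. Its center is trivial, and $G=H*K$ for some $K$. Write $w\in G[x]$ as
$$
w=u_0b_1u_1\cdots b_ru_r\qquad(u_j\in H[x],\ b_j\in K).
$$
For a set $\sigma$ of indices, let $u_\sigma$ and $b_\sigma$ be the corresponding products, taken in increasing order.

For $y\in H$, the equality $w(y)=e$ holds if and only if the string $u_0(y),b_1,\dots,u_r(y)$ can be reduced to the empty string by deleting trivial terms and multiplying adjacent terms from the same factor. Each term that occurs in this process is some $u_\sigma(y)$ or $b_\sigma$. Therefore:
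\begin{itemize}
\item[(a)] the trace of $w$ on $H$ is determined by $u_0,\dots,u_r$ and $\{\sigma:b_\sigma=e\}$;
\item[(b)] if $y,y'\in H$, $w(y)=e$ and $w(y')\ne e$, then $u_\sigma(y)=e\ne u_\sigma(y')$ for some $\sigma$.
\end{itemize}
Let $(F_n)$ be a filtration of $H$ by finite sets, and let $X_n$ consist of the products of at most $n$ elements of $F_n\cup K$. For $w\in W_k(X_n)$ we can take $r\le kn$ and $u_j\in W_{kn}(F_n)$. By (a), $(X_n)$ is finite over $H$.

It remains to check that $H$ is firmly embedded. The word $u=u_0\cdots u_r$ has degree $\deg w$. Applying the retraction $G\to H$ that kills $K$, we see that $H\cap E_w\subseteq E_u$. So $\Phi=\{u\}$ works unless $Y=\{y'\}$ and $u(y')=e$. In that case, for every $\sigma$ with $u_\sigma(y')\ne e$, choose $h_\sigma\in H$ not commuting with $u_\sigma(y')$. By (b), the words $[u_\sigma,h_\sigma]\,u$ form a suitable set $\Phi$.
\end{proof}

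\section{Direct sums and the main theorem}

By $\bigoplus_{i\in I}G_i$ we mean the group of finitely supported elements of the Cartesian product.

\begin{theorem}\label{sums}
A direct sum $G=\bigoplus_{i\in I}G_i$ of tame groups is tame.
\end{theorem}

\begin{proof}
For $w\in G[x]$ of degree $d$, let $w_i\in G_i[x]$ be its image under the $i$th projection. Then $w_i=x^d$ for all but finitely many $i$. Also, $w(g)=e$ if and only if $w_i(g_i)=e$ for all $i$.

Let $\mathcal C_i$ be a club of firmly embedded subgroups of $G_i$. We may add the trivial subgroup to it. The groups $H=\bigoplus_iH_i$, where $H_i\in\mathcal C_i$ and $J=\{i:H_i\ne\{e\}\}$ is countable, form a club. Fix such an $H$.

First we show that $H$ is firmly embedded. Let $w$ and $Y$ be given, and let $d=\deg w$. If $Y=\{y\}$, fix $i_0$ with $w_{i_0}(y_{i_0})\ne e$ and put $Y_{i_0}=\{y_{i_0}\}$. Let all remaining sets $Y_i$ be empty. Let $F$ be the finite set of those $i$ for which $w_i\ne x^d$ or $Y_i\ne\emptyset$. For $i\in F$, choose $\Phi_i\subseteq H_i[x]$ for the pair $w_i,Y_i$. To each choice of words $u_i\in\Phi_i$ ($i\in F$) assign the word
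$$
u=\Big(\prod_{i\in F}u_ix^{-d}\Big)x^d\in H[x],
$$
with the product taken in a fixed order. It has degree $d$. Its $i$th projection is $u_i$ for $i\in F$, and is $x^d$ for $i\notin F$. So the solution sets of these finitely many words cover $H\cap E_w$ and miss $Y$.

Next we find a filtration that is finite over $H$. Write $J$ as an increasing union of finite sets $J_n$. For $i\in J$, choose a filtration $(X_{i,n})_n$ of $G_i$ which is finite over $H_i$ and has $e\in X_{i,1}$. Put
$$
X_n=\{g\in G:\ g_i\in X_{i,n}\text{ for }i\in J_n,\ \ g_i=e\text{ for }i\in J\setminus J_n\}.
$$
No restriction is imposed outside $J$. Let $w\in W_k(X_n)$ have degree $d$. If $w_i(e)\ne e$ for some $i\notin J$, the trace of $w$ on $H$ is empty. Otherwise it equals
$$
\{h\in H:\ h_i\in E_{w_i}\text{ for }i\in J_n,\ \ h_i^d=e\text{ for }i\in J\setminus J_n\}.
$$
Since $|d|\le k$ and $w_i\in W_k(X_{i,n})$ for $i\in J_n$, there are finitely many such sets.
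\end{proof}

Combining Theorems \ref{criterion}, \ref{stable} and \ref{sums} with Propositions \ref{center}--\ref{free:product}, we obtain our main result.

\begin{theorem}\label{main}
Let $G=\bigoplus_{i\in I}G_i$, where each $G_i$ is of one of the following kinds:
\begin{itemize}
\item[(a)] a subgroup of an $\omega$-stable group;
\item[(b)] a group whose center has countable index;
\item[(c)] a free group of a variety of groups;
\item[(d)] a free product of countable groups.
\end{itemize}
Then $\Mar_G=\Zar_G$. Moreover, if $A\subseteq G$ and $p\in\Cl_{\Zar_G}A$, then a sequence of elements of $A$ converges to $p$ in some metrizable group topology on $G$.
\end{theorem}

\begin{corollary}
Every unconditionally closed subset of a linear group over a field is algebraic. The same holds for every direct sum of linear groups and countable groups, where the fields and dimensions may vary.
\end{corollary}

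The next corollary answers \cite[Question 7.3(i)]{DS}.

\begin{corollary}
Every group with an Abelian subgroup of finite index belongs to $\MZ$.
\end{corollary}

Lemma \ref{hereditary} and Corollary \ref{countable:sets} also give a result for subgroups.

\begin{corollary}\label{subgroups}
Let $H$ be a subgroup of a group $G$ as in Theorem \ref{main}. Then $\Cl_{\Mar_H}A=\Cl_{\Zar_H}A$ for every countable $A\subseteq H$.
\end{corollary}

\section{Groups in which the two topologies differ}

We write $[g,h]=g^{-1}h^{-1}gh$, and $G'$ for the derived subgroup of $G$. Let $V$ be a vector space over $\mathbb F_3$. Let $C$ be an elementary Abelian $3$-group, written multiplicatively, and let $\beta:V\times V\to C$ be bilinear. The rule
$$
(v,c)(v',c')=(v+v',\,cc'\beta(v,v'))
$$
makes $V\times C$ a group $N(\beta)$ satisfying $g^3=e$. The subgroup $C$ is central, and the commutator of $(v,c)$ and $(v',c')$ is $\beta(v,v')\beta(v',v)^{-1}$. We identify a basis vector $v$ with $(v,e)$. When $\beta$ is defined on a basis, all values not mentioned are $e$.

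In any nilpotent group $G$ of class at most $2$, moving the coefficients of a word $w$ of degree $d$ to the left gives $h\in G$ such that
\begin{equation}\label{collect}
w(g)=w(e)\,g^d\,[g,h]\qquad\text{for all }g\in G.
\end{equation}
Suppose that $G$ has exponent $3$. If $3\nmid d$, then $E_w$ lies in one coset of $G'$. On that coset $[g,h]$ is constant and $g\mapsto g^d$ is injective, so $|E_w|\le1$. If $3\mid d$, then $E_w=\{g:[g,h]=w(e)^{-1}\}$. This proves the following lemma.

\begin{lemma}\label{class:two}
Let $G$ be nilpotent of class at most $2$ and of exponent $3$, and let $A\subseteq G$. Suppose that some proper filter on $A$ contains all cofinite subsets of $A$, as well as all sets $\{a\in A:[a,h]\ne c\}$ with $h\in G$ and $c\in G\setminus\{e\}$. Then $e\in\Cl_{\Zar_G}A$.
\end{lemma}

Our first example gives negative answers to \cite[Questions 7.3(ii) and 7.4(ii)]{DS}, including their versions for normal subgroups.

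\begin{theorem}\label{example:one}
There is a nilpotent group $G\notin\MZ$ of class $2$ and exponent $3$ such that:
\begin{itemize}
\item[(i)] $G$ has a normal Abelian subgroup of countable index;
\item[(ii)] $G$ has a club of normal subgroups which are Zariski embedded but not Markov embedded.
\end{itemize}
\end{theorem}

\begin{proof}
Let $V=V_0\oplus U$, where $V_0$ has basis $A=\{a_n:n\in\N\}$ and $U$ has basis $\{u_f:f\in\{0,1\}^\N\}$. Let $C$ have a basis consisting of an element $z$ and elements $c_s$ indexed by the finite binary strings $s$. Put
$$
\beta(a_n,u_f)=c_{f\restr n}\,z^{f(n)},\qquad\text{where }f\restr n=(f(0),\dots,f(n-1)),
$$
and let $G=N(\beta)$. The subgroup $U\times C$ witnesses (i). If $v(g)$ and $u(g)$ denote the components of $g$ in $V_0$ and $U$, then
$$
[g,h]=\beta(v(g),u(h))\,\beta(v(h),u(g))^{-1}.
$$
We note that
\begin{equation}\label{finite}
\{v\in V_0:\beta(v,u)\in D\}\text{ is finite if $u\in U\setminus\{0\}$ and $D\subseteq C$ is finite.}
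\end{equation}
Indeed, for large $n$ the strings $f\restr n$ are distinct for the finitely many $u_f$ occurring in $u$. If $a_n$ occurs in $v$ for such an $n$, then $\beta(v,u)$ involves some $c_s$ with $s$ of length $n$.

By (\ref{finite}), Lemma \ref{class:two} applies to the cofinite filter on $A$. So $e\in\Cl_{\Zar_G}A\setminus A$.

We show that $A$ has no accumulation point in any Hausdorff group topology on $G$. Let $g\in G$, and choose $m$ with $v(g)$ in the span of $a_0,\dots,a_{m-1}$. Then $[g,u_f]$ takes the same value $c$ for all $f$ that vanish below $m$. Choose an open set $O\ni c$ with $z\notin O^{-1}O$. For each $s$, at least one of $c_s$ and $c_sz$ lies outside $O$. So we can define recursively a function $f$, vanishing below $m$, such that $c_{f\restr n}z^{f(n)}\notin O$ for all $n\ge m$. The open set $\{y:[y,u_f]\in O\}$ contains $g$, but it contains no $a_n$ with $n\ge m$. Hence $A$ is unconditionally closed, and $G\notin\MZ$.

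For (ii), consider the subgroups $H=\{g:u(g)\in U_0\}$, where $U_0$ is spanned by a non-empty countable set of vectors $u_f$. They are normal and form a club. To see that $H$ is Zariski embedded, it suffices, by the discussion following (\ref{collect}), to show that each set $T=\{g\in H:[g,h]=c\}$ with $h\in G$ and $c\in C$ is $\Zar_H$-closed. If $u(h)=0$, then $h\in H$ and this is clear.

Let $u(h)\ne0$. For $g\in T$, the element $\beta(v(g),u(h))$ lies in the finite set $c\,\beta(v(h),U)$. By (\ref{finite}), $v(g)$ takes only finitely many values on $T$. Fix $u_f\in U_0$, and let $h_0=(v(h),e)\in H$. The map $v\mapsto\beta(v,u_f)$ is injective on $V_0$. Therefore, for each $v\in V_0$, the set $\{g\in T:v(g)=v\}$ is defined in $H$ by the two equations
$$
[g,u_f]=\beta(v,u_f),\qquad [g,h_0]=c\,\beta(v,u(h))^{-1}.
$$
So $T$ is $\Zar_H$-closed, as required.

Now $A\subseteq H$ is $\Mar_G$-closed but not $\Zar_H$-closed. Since $\Zar_H=\Mar_H$ by Fact \ref{known}(i), $H$ is not Markov embedded.
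\end{proof}

Dikranjan and Shakhmatov found a gap in an attempted proof that all subgroups of direct sums of countable groups lie in $\MZ$, and posed the statement as \cite[Question 7.1]{DS}. The statement is false. In particular, Corollary \ref{subgroups} does not extend to uncountable sets.

\begin{theorem}\label{example:two}
There is a countable group $L$, nilpotent of class $2$ and of exponent $3$, such that the direct sum of $\aleph_1$ copies of $L$ has a subgroup $G\notin\MZ$.
\end{theorem}

\begin{proof}
Let $V$ have basis $\{t\}\cup\{u_n,v_n:n\in\N\}$, and let $C$ have basis $\{z\}\cup\{c_n:n\in\N\}$. Put $\beta(u_n,t)=c_n$, and put $\beta(v_i,v_j)=z$ for $i<j$. Let $L=N(\beta)$.

Fix finite sets $s_\xi\subseteq\xi$ ($\xi<\omega_1$) such that every finite subset of $\omega_1$ equals $s_\xi$ for uncountably many $\xi$. Put $n_\xi=|s_\xi|$. In the direct sum of copies of $L$ indexed by $\omega_1\cup\{*\}$, define $a_\xi$ by
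$$
a_\xi(*)=v_{n_\xi},\qquad a_\xi(\xi)=t,\qquad a_\xi(\zeta)=u_{n_\xi}\ \text{ for }\zeta\in s_\xi,
$$
with all other coordinates equal to $e$. Let $A=\{a_\xi:\xi<\omega_1\}$ and $G=\langle A\rangle$. Let $\hat z$ have coordinate $z$ at $*$ and $e$ elsewhere.

For $g\in G$ and $\zeta<\omega_1$, let $\lambda_\zeta(g)\in\mathbb F_3$ be the coefficient of $t$ in $g(\zeta)$. Each $\lambda_\zeta$ is a homomorphism which is $1$ at $a_\zeta$ and $0$ at all other $a_\xi$. So $g\in G'$ if and only if all $\lambda_\zeta(g)$ vanish. Computing coordinatewise, we get
\begin{align}
[a_\xi,g](\zeta)&=c_{n_\xi}^{\lambda_\zeta(g)}&&\text{if }\zeta\in s_\xi,\label{one}\\
[a_\xi,a_\eta]&=\hat z^{\pm1}&&\text{if }n_\xi\ne n_\eta,\ \xi\notin s_\eta,\ \eta\notin s_\xi.\label{two}
\end{align}

Consider the filter on $A$ generated by the sets $\{a_\xi:F\subseteq s_\xi\}$ with $F\subseteq\omega_1$ finite. It contains the cofinite sets, because $\xi\notin s_\xi$. Let $h\in G$ and $c\ne e$. If $h\in G'$, then $[a_\xi,h]=e\ne c$ for all $\xi$. Otherwise $\lambda_\zeta(h)\ne0$ for some $\zeta$, and (\ref{one}) gives $[a_\xi,h]\ne c$ whenever $\zeta\in s_\xi$ and $n_\xi$ is large. By Lemma \ref{class:two}, $e\in\Cl_{\Zar_G}A\setminus A$.

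It remains to show that $A$ is unconditionally closed. Suppose that $A$ has an accumulation point $g$ in some Hausdorff group topology on $G$. Then $a_\xi\to g$ along a free ultrafilter $q$ on $\omega_1$. Put $\Lambda_n=\{\xi:n_\xi=n\}$.

We claim that $q$ contains neither a countable set nor any $\Lambda_n$. Otherwise the set
$$
R=\{\eta:\{\xi:\eta\in s_\xi\}\in q\}
$$
is countable. Choose a finite set $F\supseteq\{\zeta:\lambda_\zeta(g)\ne0\}$ with $\Lambda_{|F|}\notin q$. Then choose $\eta\notin R$ with $s_\eta=F$. The hypothesis of (\ref{two}) holds for $q$-almost all $\xi$, so $[g,a_\eta]=\hat z^{\pm1}$ by continuity. But if $g\in G'$, this commutator is trivial. If $g\notin G'$, then by (\ref{one}) it has a non-trivial coordinate in $F$. This contradiction proves the claim.

Since $[g,g]=e$, there is a neighbourhood $O$ of $g$ such that $[y,y']\ne\hat z^{\pm1}$ for all $y,y'\in O$. The set $P=\{\xi:a_\xi\in O\}$ belongs to $q$. By the claim, $P$ is uncountable, so $P\cap\Lambda_m$ is uncountable for some $m$. Also $P\setminus\Lambda_m\in q$, so $P\cap\Lambda_n$ is uncountable for some $n\ne m$. Take a countably infinite set $Q\subseteq P\cap\Lambda_m$. Choose $\eta\in P\cap\Lambda_n$ outside $\bigcup_{\xi\in Q}s_\xi$, and then choose $\xi\in Q\setminus s_\eta$. Now (\ref{two}) contradicts the choice of $O$.
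\end{proof}

Our last example shows that ``tame'' cannot be replaced by ``in $\MZ$'' in Theorem \ref{sums}. It answers both parts of \cite[Question 7.2]{DS} negatively.

\begin{theorem}\label{example:three}
Let $D$ be the infinite dihedral group, and let $\Omega$ be a set of size continuum. Then $D$ and $\Sym(\Omega)$ belong to $\MZ$, but $G=D\times\Sym(\Omega)$ does not.
\end{theorem}

\begin{proof}
The factors belong to $\MZ$ by Facts \ref{known} and \ref{sym}. Let $t$ generate the translation subgroup of $D$. Put $M=\{2,3,\dots\}$, and let $\mathcal P$ be the family of all subsets of $M$ containing no $i,j,k$ with $i+j-k=1$. This family contains all singletons and all sets of even elements of $M$. So we may take $\Omega=\mathcal P\times\N$.

Schur's theorem \cite{Schur} says that every finite colouring of the positive integers has a monochromatic solution of $a+b=c$. Since $i+j-k=1$ means $(i-1)+(j-1)=k-1$, the set $M$ is not a finite union of members of $\mathcal P$. Hence some ultrafilter $q_0$ on $M$ is disjoint from $\mathcal P$; it is necessarily free.

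For $n\in M$, let $s_n$ interchange $(P,0)$ and $(P,n)$ for every $P\in\mathcal P$ containing $n$, and let it fix all other points. Let $q$ be a free ultrafilter on $M$. If $q\cap\mathcal P=\emptyset$, then $s_n\to e$ pointwise along $q$. If $P\in q\cap\mathcal P$, then $(s_n)$ has no pointwise limit along $q$, since $s_n(P,0)=(P,n)$ for $n\in P$. Put
$$
A=\{(t^n,s_n):n\in M\},\qquad B=A\cup\{(t,e)\}.
$$

We first show that the identity of $G$, which is not in $B$, lies in $\Cl_{\Zar_G}A$. Let $w\in G[x]$ have projections $w_1,w_2$, and suppose that $w(e)\ne e$. If $w_2(e)\ne e$, then $w_2(s_n)\ne e$ for $q_0$-almost all $n$, by continuity. Otherwise $w_1(e)\ne e$. There is an integer $k$ such that $w_1(t^n)=t^{kn}w_1(e)$ for all $n$, and this is trivial for at most one $n$. In both cases $(t^n,s_n)\notin E_w$ for $q_0$-almost all $n$, as required.

Now give $G$ any Hausdorff group topology. Both factors have trivial center, so each is the centralizer of the other and is closed. The quotient topologies on $D$ and $\Sym(\Omega)$ are therefore Hausdorff group topologies. By Fact \ref{sym}, the second one contains the topology of pointwise convergence.

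Let $(d,s)$ be an accumulation point of $A$. It is the limit of $(t^n,s_n)$ along a free ultrafilter $q$. Then $s_n\to s$ pointwise, so $q\cap\mathcal P=\emptyset$ and $s=e$. For every neighbourhood $O$ of $d$, the set $\{n\in M:t^n\in O\}$ belongs to $q$, hence not to $\mathcal P$. Thus $t\in OOO^{-1}$. It follows that $t=ddd^{-1}=d$. So $B$ is unconditionally closed, but it is not algebraic.
\end{proof}

\section{Concluding remarks and open questions}

Neither hypothesis of Theorem \ref{criterion} can be omitted. The group of Theorem \ref{example:one} has a club of Zariski embedded subgroups. The group of Theorem \ref{example:two} is well filtered, by Theorem \ref{sums} and Lemma \ref{hereditary}. On the other hand, tameness is not necessary for membership in $\MZ$: by Theorems \ref{sums} and \ref{example:three}, the symmetric group on a set of size continuum is not tame.

The second half of the proof of Theorem \ref{stable} uses only (S1), so it works for every stable group. We do not know whether the first half does.

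\begin{question}
Is every stable group well filtered?
\end{question}

A positive answer would put all subgroups of stable groups in $\MZ$. The Zariski topology of a linear group is Noetherian, which suggests another possible extension.

\begin{question}
Does every group with Noetherian Zariski topology belong to $\MZ$?
\end{question}

Finally, Proposition \ref{free:product} treats only countable factors.

\begin{question}
Is every free product of tame groups tame?
\end{question}

\begin{thebibliography}{99}

\bibitem{BGP} T. Banakh, I. Guran and I. Protasov, {\em Algebraically determined topologies on permutation groups}, Topology Appl. 159 (2012); arXiv:1201.0087.

\bibitem{CS} M. Cohen and S. Shelah, {\em Stable theories and representation over sets}, Math. Log. Q. 62 (2016); arXiv:0906.3050.

\bibitem{DS} D. Dikranjan and D. Shakhmatov, {\em Reflection principle characterizing groups in which unconditionally closed sets are algebraic}, J. Group Theory 11 (2008); arXiv:math/0703304.

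\bibitem{HKS} Y. Halevi, I. Kaplan and S. Shelah, {\em Infinite stable graphs with large chromatic number}, arXiv:2007.12139.

\bibitem{H} G. Hesse, {\em Zur Topologisierbarkeit von Gruppen}, Dissertation, Universit\"at Hannover, 1979.

\bibitem{Mac} A. Macintyre, {\em On $\omega_1$-categorical theories of abelian groups}, Fund. Math. 70 (1971).

\bibitem{Marker} D. Marker, {\em Model Theory: An Introduction}, Graduate Texts in Mathematics 217, Springer, 2002.

\bibitem{M} A. A. Markov, {\em On unconditionally closed sets}, Mat. Sbornik 18 (1946).

\bibitem{PR} M. Po\'or and A. Rinot, {\em A Shelah group in ZFC}, arXiv:2305.11155.

\bibitem{Schur} I. Schur, {\em \"Uber die Kongruenz $x^m+y^m\equiv z^m\pmod p$}, Jahresber. Deutsch. Math.-Verein. 25 (1916).

\bibitem{SY} D. Shakhmatov and V. H. Ya\~nez, {\em Markov's problem for free groups}, arXiv:2111.15277.

\bibitem{S1} O. V. Sipacheva, {\em Consistent solution of Markov's problem about algebraic sets}, arXiv:math/0605558.

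\bibitem{S2} O. V. Sipacheva, {\em A class of groups in which all unconditionally closed sets are algebraic}, arXiv:math/0610430.

\bibitem{S3} O. V. Sipacheva, {\em Unconditionally $\tau$-closed and $\tau$-algebraic sets in groups}, arXiv:math/0703397.

\end{thebibliography}
\end{document}
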